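\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title[A subelliptic estimate for complex vector fields]{An elementary proof
of a subelliptic estimate for complex vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\begin{abstract}
We give a short proof of the subelliptic estimate of Altomani, Hill,
Nacinovich and Porten for distributions of complex vector fields. It uses
only the Leibniz rule, integration by parts and Plancherel's formula.
By a separate argument we find the optimal exponent in the estimate.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}
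This note contains an elementary proof of the main theorem of \cite{AHNP}.
Given a distribution $\mathfrak{Z}(M)$ of complex vector fields on a smooth
manifold $M$, that theorem provides a neighborhood $U$ of a point $p$, fields
$L_1,\dots,L_n\in\mathfrak{Z}(M)$ and constants $\epsilon,C>0$ with
\begin{equation}\label{eq:sub}
\|u\|_{\epsilon}^2\leq C\Big(\|u\|_0^2+\sum_{j=1}^n\|L_ju\|_0^2\Big),
\quad\forall u\in\mathcal{C}^{\infty}_0(U).
\end{equation}
The hypothesis is that $T_pM$ be spanned by the real parts of the elements of
$\mathfrak{Z}(M)$, together with their repeated commutators with real fields
$X$ for which $\|Xu\|_0^2$ is bounded by an expression like the right hand
side of \eqref{eq:sub}. It covers H\"ormander's sums of squares \cite{Hor67}
and the essentially pseudoconcave $CR$ manifolds of \cite{HN00}. For complex
fields the unrestricted bracket condition does not suffice (see
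\cite{Ko05,Ch05}).

The proof in \cite{AHNP}, which is the simplest one known to us, follows the
method of Kohn \cite{K73} and Ole\u{\i}nik and Radkevi\v{c} \cite{OR73}. One
estimate, taken from \cite{Ko05}, handles the conjugate fields, and another
handles commutators. Both are stated in Sobolev norms of negative fractional
order. Each commutator calls for a new pseudodifferential operator, and the
argument rests on the theorems on adjoints, commutators and Sobolev
continuity for such operators. The known proofs for real fields are compared
in \cite{Br20}; among them is one, for Carnot groups, which avoids that
calculus \cite{BB15}.

In \S\ref{sec:a} we replace the calculus by the single substitution
\begin{equation}\label{eq:res}
u=v-\lambda^{-2}\Delta v,\qquad\lambda\geq1,
\end{equation}
made before any commutator is taken. All we need to know about it is that the
commutator of $\Delta$ with a vector field has order two. The commutators
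are then estimated on $v$, in the $L^2$ norm, and only differential operators
occur. The two estimates of \cite{AHNP} become two cases of one integration
by parts, and a fractional norm appears only in the final summation over
$\lambda=2^j$. The induction which halves the gain at each commutator is
Kohn's, and regularization by a resolvent is a classical device, akin to the
mollifiers of Friedrichs \cite{Fr44}. Our contribution is to combine them so
that nothing else is needed.

The proof is complete at the end of \S\ref{sec:a}. In \S\ref{sec:b} we add a
quantitative result. If at most $r\geq1$ brackets are needed, the argument of
\cite{AHNP} gives $\epsilon=2^{-r-1}$. We show that \eqref{eq:sub} holds with
$\epsilon=1/(2r)$, and that this cannot be improved; we have not found this
statement in the literature. For real fields the corresponding exponent is
$1/(r+1)$, by \cite{RS76} (see \cite{ER09} for another proof).

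The results of \cite[\S4]{AHNP} on first order systems and on sums of squares
depend on the bracket hypothesis only through \eqref{eq:sub}. We do not
revisit these applications, the parabolic operators treated there, or the
comparison of the hypothesis with Levi forms.

\section{The subelliptic estimate}\label{sec:a}
Let $M$ be a smooth real manifold of dimension $m$, and $\mathfrak{Z}(M)$ a
\emph{distribution of complex vector fields}, that is, a module of smooth
complex vector fields over the complex valued smooth functions. Nothing is
assumed about its rank or its integrability. Sobolev norms on $M$ refer to a
fixed Riemannian metric.

\begin{defn}
We denote by $\mathbb{A}_{\mathfrak{Z}}(M)$ the set of real vector fields $X$
such that, for each open $U\Subset M$, there are
$L_1,\dots,L_n\in\mathfrak{Z}(M)$ and $C>0$ with
\begin{equation}\label{eq:A}
\|Xu\|_0^2\leq C\Big(\|u\|_0^2+\sum_{j=1}^n\|L_ju\|_0^2\Big),
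\quad\forall u\in\mathcal{C}^{\infty}_0(U).
\end{equation}
\end{defn}

\begin{defn}
Let $\mathcal{X}$ be a set of real, and $\mathcal{Z}$ a set of complex vector
fields. A \emph{commutator of depth} $h\geq0$ of the pair
$(\mathcal{X},\mathcal{Z})$ is a real field
\begin{equation}\label{eq:B}
[X_1,[X_2,\dots,[X_h,Z+\bar Z]\dots]],\qquad
X_1,\dots,X_h\in\mathcal{X},\quad Z\in\mathcal{Z}.
\end{equation}
We say that $\mathfrak{Z}(M)$ satisfies \emph{condition} $(T_r)$ at $p\in M$
if the values at $p$ of the commutators of depth $\leq r$ of
$(\mathbb{A}_{\mathfrak{Z}}(M),\mathfrak{Z}(M))$ span $T_pM$.
\end{defn}

The commutators of $(\mathbb{A}_{\mathfrak{Z}}(M),\mathfrak{Z}(M))$ span the
space called $\mathfrak{T}_{\mathfrak{Z}}(M)$ in
\cite[Definition 1.11]{AHNP}. The hypothesis of the main theorem
\cite[Corollary 1.15]{AHNP} is therefore that $(T_r)$ holds at $p$ for
some~$r$.

\subsection{Two estimates in Euclidean space}\label{sec:euc}
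In $\mathbb{R}^m$ we take functions in the Schwartz space $\mathcal{S}$, with
the $L^2$ product $(\,\cdot\,|\,\cdot\,)$ and the norms
$\|f\|_s^2=\int(1+|\xi|^2)^s|\hat f(\xi)|^2d\xi$. All coefficients of vector
fields and differential operators are smooth, and constant outside a compact
set. The sign $\lesssim$ hides a constant that is independent of the
functions and of the parameter $\lambda$.

An operator $R$ of order $\leq k$ satisfies $\|Rf\|_0\lesssim\|f\|_k$. By the
Leibniz rule, its commutator with a vector field has again order $\leq k$.
The formal adjoint $Z^*$ of a vector field $Z$ differs from $-\bar Z$ by a
function.

\begin{lem}\label{lm:parts}
Let $X,Y$ be real vector fields and $Z$ a complex one. Then, for
$v\in\mathcal{S}$,
\begin{align}
\label{eq:conj}
\|(Z+\bar Z)v\|_0^2&\lesssim(\|Zv\|_1+\|v\|_1)\,\|v\|_0,\\
\label{eq:comm}
\|[X,Y]v\|_0^2&\lesssim(\|Xv\|_1+\|v\|_1)\,(\|Yv\|_0+\|v\|_0).
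\end{align}
\end{lem}
\begin{proof}
In both cases the vector field on the left is $W=\bar ZY\pm YZ$: for
\eqref{eq:conj} take the identity operator as $Y$ and the plus sign, and for
\eqref{eq:comm} take $Z=X$ and the minus sign. In both cases
$\bar Z^*W=-WZ+R_1$ and $\pm Y^*W=WY+R_2$, with $R_1,R_2$ of order $\leq1$.
Hence
\begin{align*}
\|Wv\|_0^2&=(Yv\,|\,\bar Z^*Wv)\pm(Zv\,|\,Y^*Wv)\\
&=(Yv\,|\,R_1v-WZv)+(W^*Zv\,|\,Yv)+(R_2^*Zv\,|\,v),
\end{align*}
and it remains to apply the Cauchy--Schwarz inequality.
\end{proof}

For finite sets $\mathcal{X}$ of real and $\mathcal{Z}$ of complex vector
fields we put
\begin{equation}\label{eq:N}
N(u)=\|u\|_0+\sum_{V\in\mathcal{X}\cup\mathcal{Z}}\|Vu\|_0.
\end{equation}

\begin{prop}\label{pp:main}
Let $Y$ be a linear combination, with smooth coefficients, of commutators of
depth $\leq r$ of $(\mathcal{X},\mathcal{Z})$, and let
$0<\epsilon<\theta=2^{-r-1}$. Then
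\begin{equation}\label{eq:enth}
\|Yu\|_{\epsilon-1}\lesssim N(u),\quad\forall u\in\mathcal{S}.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $N(u)=1$. For $\lambda\geq1$ set $A=1-\lambda^{-2}\Delta$,
and let $v\in\mathcal{S}$ be the solution of $Av=u$. Plancherel's formula
gives
\begin{equation}\label{eq:plan}
\|f\|_k\leq\lambda^k\|Af\|_0,\quad\text{for } f\in\mathcal{S},\; k=0,1,2.
\end{equation}
Thus $\|v\|_k\leq\lambda^k$ for $k=0,1,2$, and for each fixed vector field $V$
\begin{equation}\label{eq:fr}
\|AVv-Vu\|_0=\lambda^{-2}\|[\Delta,V]v\|_0\lesssim\lambda^{-2}\|v\|_2\leq1.
\end{equation}
If $V\in\mathcal{X}\cup\mathcal{Z}$, then $\|Vu\|_0\leq1$, and so
$\|Vv\|_1\leq\lambda\|AVv\|_0\lesssim\lambda$. Lemma \ref{lm:parts} now reads
\[
\|(Z+\bar Z)v\|_0^2\lesssim\lambda,\qquad
\|[X,B]v\|_0^2\lesssim\lambda\,(\|Bv\|_0+1),
\]
for $Z\in\mathcal{Z}$, $X\in\mathcal{X}$ and any fixed real field $B$. By
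induction on $h$, each commutator $B$ of depth $h$ satisfies
$\|Bv\|_0\lesssim\lambda^{1-2^{-h-1}}$. Hence
$\|Yv\|_0\lesssim\lambda^{1-\theta}$.

The symbol of $A$ lies between $1$ and $2$ for $|\xi|\leq\lambda$. By
\eqref{eq:fr} with $V=Y$,
\[
\int_{|\xi|\leq\lambda}|\widehat{Yu}|^2d\xi\lesssim\|Yv\|_0^2+1
\lesssim\lambda^{2-2\theta}.
\]
Taking $\lambda=2^j$ we conclude that
\[
\|Yu\|_{\epsilon-1}^2\lesssim
\sum_{j\geq0}4^{j(\epsilon-1)}\int_{|\xi|\leq2^j}|\widehat{Yu}|^2d\xi
\lesssim\sum_{j\geq0}4^{j(\epsilon-\theta)}\lesssim1.\qedhere
\]
\end{proof}

\subsection{The estimate on a manifold}
We can now prove \cite[Corollary 1.15]{AHNP}.

\begin{thm}\label{tm:main}
If $\mathfrak{Z}(M)$ satisfies $(T_r)$ at $p$ for some $r\geq0$, then
\eqref{eq:sub} holds for some open neighborhood $U$ of $p$, some
$L_1,\dots,L_n\in\mathfrak{Z}(M)$ and some $\epsilon,C>0$.
\end{thm}
\begin{proof}
Choose commutators $B_1,\dots,B_m$ of depth $\leq r$ that form a frame on a
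coordinate neighborhood $\Omega\subset\mathbb{R}^m$ of $p$. They involve only
finite sets $\mathcal{X}\subset\mathbb{A}_{\mathfrak{Z}}(M)$ and
$\mathcal{Z}\subset\mathfrak{Z}(M)$. Take an open $U$ with
$p\in U\Subset\Omega$, and a real $\chi\in\mathcal{C}^{\infty}_0(\Omega)$
equal to $1$ on $U$. There are real $a_{ki}\in\mathcal{C}^{\infty}_0(\Omega)$,
supported in $\mathrm{supp}(\chi)$, with
\begin{equation}\label{eq:frame}
\chi\,\partial_k=\sum_{i=1}^ma_{ki}B_i,\qquad k=1,\dots,m.
\end{equation}
Multiply the fields in $\mathcal{X}\cup\mathcal{Z}$ by a real function in
$\mathcal{C}^{\infty}_0(\Omega)$ that equals $1$ near $\mathrm{supp}(\chi)$.
This affects neither \eqref{eq:frame} nor their action on
$\mathcal{C}^{\infty}_0(U)$, and puts us in the setting of \S\ref{sec:euc}.
For $u\in\mathcal{C}^{\infty}_0(U)$ and $0<\epsilon<2^{-r-1}$, Proposition
\ref{pp:main} yields
\[
\|u\|_{\epsilon}^2=\|u\|_{\epsilon-1}^2
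+\sum_{k=1}^m\|\chi\,\partial_ku\|_{\epsilon-1}^2\lesssim N(u)^2.
\]
The Euclidean and Riemannian norms are equivalent on
$\mathcal{C}^{\infty}_0(U)$. By \eqref{eq:A}, $N(u)^2$ is bounded there by the
right hand side of \eqref{eq:sub}, for suitable $L_1,\dots,L_n$ and $C$.
\end{proof}

\begin{rmk}
Proposition \ref{pp:main} has no spanning hypothesis. Applying it in
coordinate patches to the pieces of $u$ under a partition of unity, we see
that on each open $U\Subset M$ every $Y\in\mathfrak{T}_{\mathfrak{Z}}(M)$
satisfies \eqref{eq:A}, with $\|Yu\|_{\epsilon-1}^2$ on the left, for some
$\epsilon>0$. This is the inclusion in \cite[Proposition 1.14]{AHNP} from
which the theorem is deduced there.
\end{rmk}

\section{The optimal exponent}\label{sec:b}
This section is not needed for Theorem \ref{tm:main}. Its purpose is to prove

\begin{thm}\label{tm:sharp}
Let $r\geq1$. If $\mathfrak{Z}(M)$ satisfies $(T_r)$ at $p$, then the
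conclusion of Theorem \ref{tm:main} holds with $\epsilon=1/(2r)$. For each
$r\geq1$ there is a distribution on $\mathbb{R}^3$ that satisfies $(T_r)$ at
$0$ and admits no larger $\epsilon$ there.
\end{thm}

We approximate translations by products of flows, as H\"ormander does in
\cite[\S4]{Hor67}. The new point is that the flow of $Z+\bar Z$ can be
followed for a time of order $\lambda^{-1/2}$ at frequency $\lambda$, and that
for such times a first order expansion of the product is enough.

Keep the notation of the proof of Theorem \ref{tm:main}, and add to
$\mathcal{Z}$ the fields $\frac12(1-\chi)\partial_k$. This does not change
$N(u)$ for $u\in\mathcal{C}^{\infty}_0(U)$. By \eqref{eq:frame}, each
$\partial_k$ is now, on all of $\mathbb{R}^m$, a combination of commutators of
depth $\leq r$ with smooth real coefficients. It suffices to show that
\begin{equation}\label{eq:goal}
\|u\|_{1/(2r)}\lesssim N(u),\quad\forall u\in\mathcal{S}.
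\end{equation}
Implied constants are also independent of the parameters $t$ and $\delta$
below, and $e_1,\dots,e_m$ is the standard basis of $\mathbb{R}^m$.

\subsection{Translations and flows}
\begin{lem}\label{lm:flow}
There is $t_0\in(0,1]$ such that, for $0<t\leq t_0$, $0<\delta\leq1$,
$1\leq k\leq m$ and $v\in\mathcal{S}$,
\begin{multline}\label{eq:transl}
\|v(\,\cdot+t\delta^re_k)-v\|_0\lesssim
\delta\sum_{X\in\mathcal{X}}\|Xv\|_0
+t\sum_{Z\in\mathcal{Z}}\|(Z+\bar Z)v\|_0\\
+(t^2+t\delta^{r+1})\|v\|_1.
\end{multline}
\end{lem}
\begin{proof}
Write $e^{sV}$ for the flow of a real field $V$. If $|s|\leq1$ and $V$ stays
in a bounded set of $\mathcal{C}^1$, composition with $e^{sV}$ is uniformly
bounded on $L^2$. Integrating $Vw$ along the flow, we get
\begin{equation}\label{eq:vw}
\|v\circ e^{sV}-v\|_0\lesssim\|v-w\|_0+|s|\,\|Vw\|_0,
\quad\forall v,w\in\mathcal{S}.
\end{equation}
Let $X_1,\dots,X_h\in\mathcal{X}$, and let $S_j$ be the pullback by
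$e^{\delta X_j}$, acting on functions and on vector fields. Since
$\frac{d}{ds}(e^{sX})^*Y=(e^{sX})^*[X,Y]$, we have, uniformly on
$\mathbb{R}^m$,
\begin{align*}
(S_1-1)\cdots(S_h-1)Y
&=\int_{[0,\delta]^h}(e^{s_1X_1})^*[X_1,\dots,(e^{s_hX_h})^*[X_h,Y]\dots]\,ds\\
&=\delta^h[X_1,\dots,[X_h,Y]\dots]+O(\delta^{h+1}).
\end{align*}
Apply this to each commutator in the expression of $\partial_k$, and multiply
out the left hand sides. We obtain
\[
\delta^r\partial_k=V_1+\dots+V_K+O(\delta^{r+1}),\qquad
V_\nu=b_\nu\,P_\nu Y_\nu,
\]
where $Y_\nu=Z_\nu+\bar Z_\nu$ with $Z_\nu\in\mathcal{Z}$, and $P_\nu$ is a
product of at most $r$ pullbacks $S_j$. The number $K$ and the
$\mathcal{C}^1$ norms of the real functions $b_\nu$ and of the fields $V_\nu$
are bounded independently of $\delta$.

For $w=P_\nu v$ we have $V_\nu w=b_\nu P_\nu(Y_\nu v)$, and by telescoping
$\|v-w\|_0\lesssim\delta\sum_X\|Xv\|_0$. Thus \eqref{eq:vw} bounds
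$\|v\circ e^{tV_\nu}-v\|_0$ by the first two terms on the right of
\eqref{eq:transl}. Telescoping again, we get the same bound for
$\|v\circ F-v\|_0$, where $F=e^{tV_1}\circ\dots\circ e^{tV_K}$.

Set $G(x)=x+t\delta^re_k$. Then $F-G=O(t^2+t\delta^{r+1})$ and $dF=I+O(t)$.
If $t_0$ is small, the maps $G_s=G+s(F-G)$, $0\leq s\leq1$, satisfy
$|dG_s-I|\leq\frac12$. Hence they are diffeomorphisms with Jacobian at least
$2^{-m}$, and
\[
\|v\circ F-v\circ G\|_0\leq\sup|F-G|\int_0^1\|(\nabla v)\circ G_s\|_0\,ds
\lesssim(t^2+t\delta^{r+1})\|v\|_1.\qedhere
\]
\end{proof}

\begin{lem}\label{lm:band}
If $\lambda\geq1$, $v\in\mathcal{S}$, and $\hat v$ is supported in
$\{\lambda/2\leq|\xi|\leq3\lambda\}$, then
$\lambda^{1/(2r)}\|v\|_0\lesssim N(v)$.
\end{lem}
\begin{proof}
We have $\|v\|_1\lesssim\lambda\|v\|_0$. Since $\bar Z^*\bar Z-Z^*Z$ has order
$\leq1$, it follows that
$\|(Z+\bar Z)v\|_0\lesssim\|Zv\|_0+\lambda^{1/2}\|v\|_0$. Let
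$0<\kappa\leq t_0$ and $\lambda\geq\kappa^{-2}$, and choose
\[
t=\kappa\lambda^{-1/2},\qquad\delta^r=\kappa^{-1}\lambda^{-1/2},
\]
so that $t\delta^r=\lambda^{-1}$ and $t\leq\delta\leq1$. On the support of
$\hat v$ we have $\sum_k|e^{i\xi_k/\lambda}-1|^2\geq\pi^{-2}$. Plancherel's
formula and Lemma \ref{lm:flow} give
\[
\|v\|_0\leq\pi\sum_{k=1}^m\|v(\,\cdot+\lambda^{-1}e_k)-v\|_0
\leq C\big(\delta N(v)+\kappa\|v\|_0\big),
\]
with $C$ independent of $\kappa$. Fixing $\kappa$ with $C\kappa\leq\frac12$,
we obtain the statement for $\lambda\geq\kappa^{-2}$. For smaller $\lambda$ it
follows from $\|v\|_0\leq N(v)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{tm:sharp}}
We use a Littlewood--Paley decomposition. Let
$\phi\in\mathcal{C}^{\infty}_0(\mathbb{R}^m)$ be supported in
$\{\frac12\leq|\xi|\leq3\}$ and equal to $1$ on $\{1\leq|\xi|\leq2\}$. Put
$\phi_j(\xi)=\phi(2^{-j}\xi)$ and $u_j=\phi_j(D)u$, for $j\geq0$. By Lemma
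\ref{lm:band},
\[
\|u\|_{1/(2r)}^2\lesssim\|u\|_0^2+\sum_j2^{j/r}\|u_j\|_0^2
\lesssim\|u\|_0^2+\sum_jN(u_j)^2.
\]
The map $\Phi=(\phi_j):\mathbb{R}^m\to\ell^2$ is bounded, and each of our
fields has constant coefficients up to terms $a\,\partial_k$ with
$a\in\mathcal{C}^{\infty}_0(\mathbb{R}^m)$. Thus \eqref{eq:goal} follows from
the square sum form of Friedrichs' lemma,
\begin{equation}\label{eq:sq}
\sum_j\|[\phi_j(D),a\,\partial_k]u\|_0^2\lesssim\|u\|_0^2,
\end{equation}
whose proof we recall. As $|\xi|\,|d\Phi(\xi)|$ is also bounded, we have
$|\eta|\,|\Phi(\xi)-\Phi(\eta)|\lesssim|\xi-\eta|$, by the mean value theorem
if $|\xi-\eta|\leq|\eta|/2$ and trivially otherwise. The Fourier transforms of
the functions in \eqref{eq:sq} are, up to a constant, the components of
\[
\int\hat a(\xi-\eta)\,\big(\Phi(\xi)-\Phi(\eta)\big)\,\eta_k\,\hat u(\eta)\,d\eta.
\]
The $\ell^2$ norm of this vector is bounded by a constant times the
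convolution of $|\hat u|$ with the integrable function $|\xi|\,|\hat a(\xi)|$.
Young's inequality gives \eqref{eq:sq}, and the first assertion of the theorem
is proved.

For the second, let $\mathfrak{Z}(\mathbb{R}^3)$ be generated, in coordinates
$(x,y,s)$, by
\[
X=\partial_x,\qquad Z=\partial_y-i(y+x^r)\partial_s.
\]
Then $X\in\mathbb{A}_{\mathfrak{Z}}(\mathbb{R}^3)$. The real parts of $X$, $Z$,
$iZ$ are $\partial_x$, $\partial_y$, $(y+x^r)\partial_s$, and $r$ brackets with
$X$ turn the last one into $r!\,\partial_s$. Hence $(T_r)$ holds at $0$. Take
$\psi\in\mathcal{C}^{\infty}_0(\mathbb{R})$ with small support and equal to $1$
near $0$, and set
\[
u_\tau=\psi(\tau^{1/(2r)}x)\,\psi(y)\,\psi(s)\,
e^{i\tau s-\tau(y+x^r)^2/2},\qquad\tau\gg1.
\]
The exponential is annihilated by $Z$. In the variables $x'=\tau^{1/(2r)}x$,
$y'=\tau^{1/2}(y+x^r)$ its modulus is $e^{-(y')^2/2}$, and $X$ multiplies it by
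$-r\tau^{1/(2r)}(x')^{r-1}y'$. Integrating in these variables, we find
\[
\|Zu_\tau\|_0\lesssim\|u_\tau\|_0,\qquad
\|Xu_\tau\|_0\lesssim\tau^{1/(2r)}\|u_\tau\|_0,
\]
uniformly in $\tau$. On the other hand $u_\tau$ depends on $s$ only through
the factor $\psi(s)e^{i\tau s}$, so that
$\tau^{\epsilon}\|u_\tau\|_0\lesssim\|u_\tau\|_{\epsilon}$. Therefore
\eqref{eq:sub} forces $\epsilon\leq1/(2r)$. \qed

\end{document}
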